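\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}

\title{On Active Learning of Deterministic Parity Automata\\ with and without Don't Care Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a regular $\omega$-language from membership and equivalence queries. Weak deterministic B\"uchi automata can be learned in polynomial time, also under a don't care set with trivial right-congruence (L\"oding, Stachon 2022). We drop both restrictions, and allow the target and the don't care set to be given by arbitrary deterministic parity automata. Our randomized learner runs in polynomial time if it may write its membership queries in compressed form. With ordinary queries it runs in quasi-polynomial time whenever the number of priorities is polylogarithmic. In particular, deterministic B\"uchi automata with $n$ states can be learned in time $n^{O(\log n)}$, up to a factor polynomial in the counterexample length and the alphabet size. The previously known bounds are exponential, even without don't cares. Finally, we show under a cryptographic assumption that for B\"uchi automata, unlike for weak ones, a polynomial bound has to depend on the don't care set.
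\end{abstract}

\section{Introduction}

The subject of this paper is active learning of regular $\omega$-languages, with the cost measured in the size of a deterministic automaton for the target. For finite words the problem is solved by the algorithm $L^*$ \cite{Ang87}, which identifies the classes of the Myhill-Nerode congruence in polynomial time from membership and equivalence queries.

For infinite words this approach carries over to weak deterministic B\"uchi automata (WDBA) \cite{MP95}; see \cite{ALST25} for improved query bounds. L\"oding and Stachon \cite[Section~5]{LS22} extend it to a setting with an unknown set $D$ of don't care words, on which a hypothesis may behave arbitrarily. Their learner runs in polynomial time under two assumptions: the target is accepted by a WDBA, and $D$ has trivial right-congruence.

WDBA cannot even express that a letter occurs infinitely often, while deterministic parity automata (DPA) accept all regular $\omega$-languages. The known active learners for larger classes work through other representations. These include finite automata for ultimately periodic words and families of such automata \cite{FCCTW08,AF16,LST24,BLLS25}, and strongly unambiguous B\"uchi automata \cite{AAF20}. Some of these learners are polynomial in the size of their representation, but each representation can be exponentially larger than a DPA. Restricting to automata with informative right-congruence does not make the problem easier \cite{BL21}. The polynomial algorithm of \cite{MO22} uses a third kind of query, which reveals information on the target automaton and not only on its language. The polynomial learner for history-deterministic co-B\"uchi automata in \cite{LW25} is passive. To our knowledge, no active learner with subexponential running time is known even for deterministic B\"uchi automata (DBA) without don't cares (see the discussion in \cite{BLLS25}).

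We ask how far the learning theorem of \cite{LS22} extends when both of its assumptions are dropped, and obtain the following answers.
\begin{itemize}
\item Every regular target can be learned under every regular don't care set in expected time polynomial in the sizes of DPAs for the two languages, if the words in membership queries are written as straight-line programs. This only changes how a query is written down. The answer still depends on the languages alone.
\item With ordinary membership queries, quasi-polynomial time suffices if the number of priorities is polylogarithmic. For every fixed number of priorities, the dependence on the number $n$ of states is $n^{O(\log n)}$.
\item These bounds depend on the automaton for $D$, whereas the bound in \cite{LS22} does not. Unless RSA can be broken, no polynomial bound independent of $D$ exists for DBA, even if $D$ has trivial right-congruence.
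\end{itemize}
We do not obtain polynomial time with ordinary queries, and the learned automata are not minimal. Under the assumptions of \cite{LS22}, the algorithm given there remains the better one.

Several ingredients come from earlier work. Our hypotheses are chains of co-B\"uchi automata, a representation due to \cite{ES22} and related to the layered automata of \cite{CLW26}. Our tests detect the alternating chains of loops introduced in \cite{Wag79}. The idea of singling out one component of a co-B\"uchi automaton by a suitable word underlies the pointed pairs of \cite{LW25}. The new parts are the simulation of the required tests by membership queries, a randomized search for such words, and an argument that bounds the length of the queries.

Section~\ref{sec:prelim} fixes the learning model. Section~\ref{sec:main} states the main theorem and introduces the tests, and Section~\ref{sec:phase} describes how counterexamples are processed. Section~\ref{sec:ordinary} removes the compression. Section~\ref{sec:model} shows that the hypotheses can be replaced by DPAs and proves the lower bound. Section~\ref{sec:conclusion} lists open questions.

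\section{Preliminaries}\label{sec:prelim}

A DPA over an alphabet $\Sigma$ is a complete deterministic transition system with a priority in $\mathbb{N}$ for each state. It accepts an $\omega$-word if the largest priority seen infinitely often is even. A DBA is a DPA with priorities $1,2$, and a deterministic co-B\"uchi automaton (DCA) has priorities $0,1$. For a transition system $\M$ we write $\M(y)$ for the state reached by $y$. A language has trivial right-congruence if membership does not depend on finite prefixes.

Let $U,D\subseteq\Sigma^\omega$ be the target and the don't care set. A \emph{membership query} $(u,v)$ returns ``don't care'' if $uv^\omega\in D$, and otherwise tells whether $uv^\omega\in U$. An \emph{equivalence query} for $\Hy$ either confirms that $L(\Hy)\setminus D=U\setminus D$, or returns a pair $(u,v)$ such that $L(\Hy)$ and $U$ differ on $uv^\omega\notin D$. By $\ell$ we denote the maximal length of a counterexample received so far (at least $1$).

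A randomized learner has to stop with a confirmed hypothesis with probability $1$. It runs in \emph{expected time} $T\cdot\poly(\ell,|\Sigma|)$ if there is a random variable $X$ of expectation at most $T$ such that, at every moment, it has made at most $X\cdot\poly(\ell,|\Sigma|)$ steps. Here $\poly$ is a fixed polynomial. The oracle may choose counterexamples adaptively, but it does not know future random choices.

A \emph{straight-line program} defines a word by a sequence of assignments, each of which is a letter or the concatenation of two earlier ones. Forming a $k$-th power takes $O(\log k)$ assignments. In a \emph{compressed} membership query, $u$ and $v$ are given by such programs. An oracle that has DPAs for $U$ and $D$ answers it in polynomial time, by computing the target state and the largest priority for each assignment and each state. (Compressed counterexamples are used for tree automata in \cite{MW15}. Our counterexamples are always written out.)

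A \emph{co-B\"uchi chain} $\Hy$ consists of a complete deterministic transition system $\M$ and a list of \emph{components}. A component is a partial deterministic transition graph with a homomorphism to $\M$ and a positive integer, its \emph{level}. We say that a state lies \emph{over} its image in $\M$. A component \emph{captures} $\alpha\in\Sigma^\omega$ if, for some factorization $\alpha=y\beta$, it has an infinite run on $\beta$ from a state over $\M(y)$. The level of $\alpha$ is the largest level of a component capturing it, or $0$ if there is none. The chain accepts the words of odd level.

For each $j\ge1$, the words of level at least $j$ are accepted by a nondeterministic co-B\"uchi automaton that is no larger than $\Hy$. If $\M(yt)=\M(y)$, then a component captures $yt^\omega$ iff it has an infinite run on $t^\omega$ from a state over $\M(y)$. Thus $\Hy$ can be evaluated on ultimately periodic words in polynomial time.

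We use $L^*$ in the variant that adds all suffixes of a counterexample as columns \cite{Ang87,MP95}. Given membership access to any $K\subseteq\Sigma^*$, it maintains a DFA whose states are words, any two of which are separated in $K$ by a known suffix. Every counterexample increases the number of states. Its running time is polynomial in $|\Sigma|$, the number of states and the counterexample length, and the length of its queries is linear in the sum of the last two.

\section{Active learning of DPA}\label{sec:main}

In this section we state the main result and develop the tests that the learner uses.

\begin{theorem}\label{thm:main}
Let $U$ and $D$ be accepted by DPAs with $n_U,n_D$ states and $d_U,d_D$ priorities, and let $n=\max(2,n_Un_D)$ and $d=d_U+d_D$. A co-B\"uchi chain $\Hy$ with $L(\Hy)\setminus D=U\setminus D$ can be learned
\begin{enumerate}
\item[(a)] with compressed membership queries in expected time $n^{O(1)}\cdot\poly(\ell,|\Sigma|)$,
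\item[(b)] with ordinary membership queries in expected time $n^{O(d^2(d+\log n))}\cdot\poly(\ell,|\Sigma|)$.
\end{enumerate}
The learner does not have to know $n$ and $d$. If it does, all its hypotheses have $n^{O(1)}$ states.
\end{theorem}

Taking $D=\emptyset$ gives the following result in the usual model.

\begin{corollary}
The languages of DBA, of DCA, and of DPA with any fixed number of priorities can be learned from ordinary membership and equivalence queries in expected time $n^{O(\log n)}\cdot\poly(\ell,|\Sigma|)$, where $n$ is the number of states.
\end{corollary}

Part (a) follows from Lemmas~\ref{lem:unroll} and~\ref{lem:phase} below. Part (b) also needs Lemmas~\ref{lem:pad} and~\ref{lem:length}.

It suffices to describe an \emph{attempt} for given parameters $n\ge2$ and $d\le n+1$. This is a procedure that always stops within the claimed time $f(n,d)\cdot\poly(\ell,|\Sigma|)$, and that finds a confirmed hypothesis with probability at least $1/2$ if the parameters are correct. If they are known, we repeat the attempt. Otherwise, for $i=1,2,\dots$, we make one attempt for each pair with $\max(n,f(n,d))\le i$. The first $i$ stages take time $O(i^4)\cdot\poly(\ell,|\Sigma|)$. Once the correct pair is included, each stage succeeds with probability at least $1/2$, which gives the stated bounds.

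From now on the parameters are assumed to be correct, and $N:=n^2$. Note that $N\ge4$ and $d\le N$. We learn the language $L:=U\setminus D$. Membership in $L$ is decided by a membership query, and every counterexample is a word on which the hypothesis differs from $L$.

\medskip\noindent\textbf{The leading transition system.}
As in \cite{MP95}, the learner keeps a closed observation table for the right-congruence of $L$, with ultimately periodic words as columns. It defines a transition system $\M$ whose states are pairwise inequivalent words, so there are at most $n$ of them. A \emph{conflict} is a pair $y,c$ such that exactly one of $yc^\omega$ and $\M(y)c^\omega$ is in $L$.

Given a conflict, binary search \cite{RS93} finds a factorization $y=y_1\sigma y_2$ with $\sigma\in\Sigma$ such that $y_2c^\omega$ separates $\M(y_1)\sigma$ from $\M(y_1\sigma)$. This takes polynomial time also for compressed $y$ and $c$. Adding the column $y_2c^\omega$ yields a new state. After each conflict we update $\M$ and discard all other data. So an attempt consists of at most $n$ \emph{rounds}. All statements below refer to one round, at a moment when no conflict has occurred in it.

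Let $Q$ be the set of reachable states of the product of $\M$ and the two DPAs. Then $|Q|\le N$. We use $Q$ only in the analysis, and write $q\cdot w$ for the state reached from $q$ by $w$. \emph{Every finite word below comes with a state of $\M$ in which it starts.} Words are concatenated only if the first ends where the second starts, and runs in $Q$ begin over the starting state of the word. A word is \emph{closed} if it is nonempty and ends where it starts. For a closed word $c$ starting in $m$, let $\val(c)=1$ if $mc^\omega\in L$, and $\val(c)=0$ otherwise.

If $q\cdot c^k=q$ for some $k\ge1$, then $q$ is \emph{$c$-periodic}. The least such $k$ is at most $N$, and the corresponding loop is the \emph{$c$-cycle} of $q$. By the pigeonhole principle,
\begin{equation}\label{eq:cycle}
\text{every run on $c^N$ ends in a $c$-periodic state, and its last part is the $c$-cycle of that state.}
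\end{equation}

A \emph{color} is a pair of priorities, one from each DPA. Colors are ordered componentwise. There are at most $N$ colors, and a strictly increasing sequence of colors has fewer than $d$ elements. The color of a finite run is the least upper bound of the colors of the states it enters. Let $\chi(\kappa)=1$ if the first component of $\kappa$ (the one for $U$) is even and the second is odd, and $\chi(\kappa)=0$ otherwise.

The learner keeps a set $Y$ of words, initially empty. The states of $Q$ that these words reach from the initial state are called \emph{trusted}. For every $y\in Y$ and every $c$ starting in $\M(y)$ for which $\val(c)$ has been evaluated, the learner checks whether $y,c$ is a conflict. It does so as soon as both words are present. Hence:
\begin{equation}\label{eq:trust}
\begin{array}{c}
\text{if $\val(c)$ has been evaluated and a power of $c$ labels a loop}\\
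\text{of color $\kappa$ on a trusted state, then $\val(c)=\chi(\kappa)$.}
\end{array}
\end{equation}

\medskip\noindent\textbf{Tests.}
A \emph{$j$-context} is a tuple $\gamma=(r_1,\dots,r_j)$ of nonempty words with the same starting state, where $r_1,\dots,r_{j-1}$ are closed. If $r_jw$ is closed, we put
\[
\gamma_j[w]=r_jw \qquad\text{and}\qquad \gamma_i[w]=r_i\,(\gamma_{i+1}[w])^N\quad\text{for } 1\le i<j.
\]
The context \emph{accepts} $w$ if $r_jw$ is closed and $\val(\gamma_i[w])\equiv i$ for all $i$. Here and below, $\equiv$ is congruence modulo $2$. The empty $0$-context accepts every word.

The learner keeps sets $R_1,\dots,R_d$, initially empty, where $R_j$ consists of $j$-contexts. The set $R_0$ contains the empty context. A word \emph{passes at level $j$} if some context in $R_j$ accepts it. To test this, the learner evaluates all the values $\val(\gamma_i[w])$ involved.

The following notions describe the words that are sure to pass. For $j\ge1$, let $\Lambda_j$ be the set of triples $(p,\kappa,q)$ with $q$ trusted for which there are $(r_1,\dots,r_j)\in R_j$ and colors $\kappa=\kappa_j\le\dots\le\kappa_1$ such that
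\begin{itemize}
\item $\chi(\kappa_i)\equiv i$ for all $i$,
\item $r_j$ leads from $q$ to $p$ with color $\kappa_j$, and
\item for $i<j$, the word $r_i$ labels a loop of color $\kappa_i$ on $q$.
\end{itemize}
Let $\Lambda_0$ contain all triples $(p,\kappa,q)$ with $q$ trusted. The colors $\kappa_i$ are pairwise different, so $\Lambda_d=\emptyset$.

A triple $(p,\kappa,q)$ \emph{fits} $w$ if $w$ leads from $p$ to $q$ with color at most $\kappa$. The word $w$ is \emph{covered at level $j$} if, for some $\kappa$, it has a run of color at most $\kappa$ such that $(p,\kappa,q)\in\Lambda_j$ for all states $p,q$ of this run. Factors of covered words are covered.

\begin{lemma}\label{lem:fit}
If a triple in $\Lambda_j$ fits $w$, in particular if $w$ is covered at level $j$, then $w$ has passed every test made on it with the current set $R_j$.
\end{lemma}
\begin{proof}
This is trivial for $j=0$. Otherwise let $\gamma$ witness that the triple $(p,\kappa,q)$ is in $\Lambda_j$. By downward induction on $i$, the word $\gamma_i[w]$ labels a loop of color $\kappa_i$ on $q$. Now apply~\eqref{eq:trust}.
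\end{proof}

The converse fails, because a run on $(r_jw)^\omega$ may need several periods to close a loop. In that case we can enlarge $\Lambda_j$, as follows.

Let the $j$-context $\gamma$ accept $w$, and let $k_1,\dots,k_j\ge1$. Put $c_i=\gamma_i[w]$, $e_i=c_i^{k_i}$ and $h=c_j^{k_j-1}r_j$, so that $e_j=hw$. Let $m$ be the starting state of these words. To \emph{unroll} $\gamma$ and $w$ with these exponents, evaluate all $\val(c_i)$. Then, for all pairs of factorizations $w=ab=a'b'$, add the word $mc_1^Nha'$ to $Y$, and add to $R_j$ the context
\begin{equation}\label{eq:new}
\bigl(b'e_1ha',\ \dots,\ b'e_{j-1}ha',\ b'e_j^{2N}ha\bigr).
\end{equation}
(The exponent $2N$ is needed only in Section~\ref{sec:ordinary}.)

\begin{lemma}\label{lem:unroll}
After unrolling with $k_1=\dots=k_j=N!$, the word $w$ is covered at level $j$. The same holds for some choice of exponents in $\{1,\dots,N\}$.
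\end{lemma}
\begin{proof}
Let $q$ be the state reached by $mc_1^N$. This word ends in $c_i^N$ for each $i$, so $q$ is $c_i$-periodic by~\eqref{eq:cycle}. Take exponents with $q\cdot e_i=q$ for all $i$. Both kinds of choice in the statement allow this.

Let $\kappa_i$ be the color of the loop $e_i$ on $q$. The state $q$ is trusted (take $a'=w$), so $\chi(\kappa_i)=\val(c_i)\equiv i$ by~\eqref{eq:trust}. For $i<j$, the word $e_i$ ends in $c_{i+1}^N$. Its loop therefore contains the $c_{i+1}$-cycle of $q$, and $\kappa_{i+1}\le\kappa_i$.

Consequently, the context~\eqref{eq:new} witnesses that $(q\cdot ha,\ \kappa_j,\ q\cdot ha')\in\Lambda_j$. So the run on $w$ from $q\cdot h$ shows that $w$ is covered.
\end{proof}

Since $\Lambda_d=\emptyset$, such an unrolling at level $d$ must produce a conflict. So $R_d$ is empty whenever the round continues.

\section{Processing counterexamples}\label{sec:phase}

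A round alternates between \emph{phases} and \emph{updates}. During a phase, $Y$ and the $R_j$ are fixed. Unless it finds a conflict or a confirmed hypothesis, the phase ends with a \emph{request}. This consists of a level $j$ and at most $N^2+1$ words, each with a $j$-context that accepts it. The following update then modifies $Y$ and the $R_j$.

The learner also keeps a set $W$ of words during the round, initially empty. Let $\Omega$ be the set of triples that fit some word in $W$.

A phase maintains a list of \emph{units}, which is empty at its start. A unit has a level $j$, a closed word $v$ starting in some state $m$, and an \emph{anchor} $z$. The anchor ends in $v^N$ and passes at level $j$. The unit runs $L^*$ for the language
\[
K_z=\{x \mid x \text{ leads from $m$ to $m$, and } zxv^N \text{ passes at level } j\}.
\]
Its component is the product of the current DFA with $\M$, started in $m$. We restrict this product to the states that are reachable and that can reach a pair consisting of an accepting state and $m$. The hypothesis consists of $\M$ and the components of all units, with the levels of the units.

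The language $K_z$ may need a large DFA. Suppose, as in an example from \cite{LW25}, that a word passes iff it misses some letter. Then the minimal DFA for $K_z$ is exponential in the number of letters missing from $z$. It has two states once $z$ misses only one letter. We therefore extend the anchor whenever the DFA becomes too large.

More precisely, we interrupt $L^*$ as soon as it has $N+2$ pairwise separated words. For each pair $s,s'$ of them we take a separating suffix $e$, and put into a set $X$ the one of $se,s'e$ that is in $K_z$. Then $1\le|X|\le\binom{N+2}{2}\le N^2$. We choose $x\in X$ uniformly at random, replace $z$ by $zxv^N$, and restart $L^*$. When an anchor has been extended $N^7$ times, the phase ends with a request for this anchor at the level of its unit.

\medskip
Now suppose that the oracle returns a counterexample. Write it as $yt^\omega$, where $t$ is closed, starts in $\M(y)$, and has length at most $n\ell$. Check whether $y,t$ is a conflict. If not, and if $j$ is the level of $yt^\omega$ in the hypothesis, then $\val(t)\equiv j+1$. Note that $j<d$, as $R_d$ is empty. We go through the following steps. As soon as one of them changes or creates a unit without ending the phase, we ask the next equivalence query.

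\begin{enumerate}
\item If $j\ge1$, take a unit of level $j$ whose component captures $yt^\omega$. Its DFA accepts a word $x=at^{3N^2}b$ that leads from $m$ to $m$, where $|a|,|b|\le n(N+1)$. If $x\notin K_z$, give $x$ to $L^*$ as a counterexample. If $x\in K_z$ but $t^{3N^2}$ does not pass at level $j$, end the phase with a request for $zxv^N$ at level $j$.

\item Now some $\gamma\in R_j$ accepts $t^{3N^2}$, so the $(j+1)$-context $(\gamma,t^{2N})$ accepts $t^N$. If $t^N$ does not pass at level $j+1$, end the phase with a request for $t^N$ at level $j+1$, with this context.

\item Search for a unit of level $j+1$ with $m=\M(y)$, a word $g\in W$ leading from $m$ to $m$, and $k$ with $N<k\le2N$, such that $gt^k\in K_z$. If they exist, delete nonempty factors from $g$ as long as $g$ still leads from $m$ to $m$ and $gt^k\in K_z$. If then $|g|\ge N$, end the phase with a request for $zgt^kv^N$ at level $j+1$. Otherwise give $gt^k$ to $L^*$ as a counterexample.

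\item If the search fails, create a unit of level $j+1$ with $v=t$ and $z=t^N$. If there are now $N^2+1$ units of this level, add all factors of their anchors to $W$, including the empty ones, and end the phase with a request for these anchors at level $j+1$.
\end{enumerate}

The word $gt^k$ in Step~3 is indeed a counterexample. The DFA has at most $N+1\le k$ states. If it accepted $gt^k$, then two of the words $gt^i$ with $i\le k$ would reach the same state. Its component, which has level $j+1$, would then capture $yt^\omega$. Note also that, except in Step~2, every requested word passes, so its context is taken from the respective set $R_i$.

\begin{lemma}\label{lem:phase}
A phase asks $n^{O(1)}$ equivalence queries, for hypotheses with $n^{O(1)}$ states. It makes $\poly(n,\ell,|\Sigma|,|W|)$ tests, all on words of length $n^{O(1)}\ell$. Except with probability at most $2N^5e^{-N^3}$, the following holds: if the phase ends with a request, then $\Omega$ has grown or some requested word is not covered at the level of the request.
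\end{lemma}

\begin{proof}
There are at most $d(N^2+1)\le2N^3$ units. Each makes at most $N^7$ runs of $L^*$, and each run receives at most $N+1$ counterexamples, of length $n^{O(1)}\ell$. An extension adds $n^{O(1)}\ell$ letters to an anchor. This gives the bounds. We now consider the ways in which a request can arise.

In Steps~1 and~2, a factor of the requested word fails a test. So the word is not covered, by Lemma~\ref{lem:fit}. In Step~3, a covering run would repeat a state while reading $g$. After deleting the factor between the two visits, the same triple would still fit. By Lemma~\ref{lem:fit}, $g$ would then have been shortened further.

\medskip
Consider Step~4, and assume that all $N^2+1$ anchors are covered. For each of them fix a covering run, with its color bound $\kappa$ and last state $q$. Two units have the same pair $(\kappa,q)$. Let $v$ be the word of the older one and $t$ the word of the younger one. By~\eqref{eq:cycle}, $q$ is $v$-periodic and $t$-periodic, and the two cycles lie on the respective covering runs. In particular, for some $k$ with $N<k\le2N$, the word $t^k$ labels a loop on $q$ of color at most $\kappa$.

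Let $z$ be the anchor of the older unit at the time when the younger one was created, and let $zf$ be its final anchor. Write the covering run as
\[
p\xrightarrow{\ z\ }q'\xrightarrow{\ f\ }q.
\]
Suppose that $(q',\kappa,q)$ fitted some $g\in W$ during the phase. Then $(p,\kappa,q\cdot v^N)$ fits $zgt^kv^N$. This triple is in $\Lambda_{j+1}$, because $q\cdot v^N$ lies on the covering run. By Lemma~\ref{lem:fit}, the search in Step~3 would have succeeded, and the younger unit would not exist. So $(q',\kappa,q)$ was not in $\Omega$. It enters $\Omega$ when $f$ is added to $W$.

\medskip
It remains to consider an anchor at level $j$ that is extended $N^7$ times. Call a pair $(p,\kappa)$ \emph{alive} on $w$ if the run on $w$ from $p$ has color at most $\kappa$, and $(p,\kappa,q)\in\Lambda_j$ for all its states $q$. There are at most $N^2$ pairs. Extending a word can only shrink the set of alive pairs, and every covered word has an alive pair.

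Let $(p,\kappa)$ be alive on $z$ when $L^*$ is interrupted. Let $K'$ be the set of words $x$ from $m$ to $m$ such that the pair is alive on $zxv^N$. Then $K'$ is accepted by a DFA with at most $N+1$ states, which follows the run from $p\cdot z$ and enters a sink when the pair dies. By Lemma~\ref{lem:fit}, no word that $L^*$ found to be outside $K_z$ is in $K'$. If $X\subseteq K'$, then $K'$ would separate $N+2$ words pairwise, which is impossible. So with probability at least $N^{-2}$, the random extension kills the pair.

Divide the $N^7$ extensions into $N^2$ blocks of length $N^5$. If a pair is alive at the end, then in some block no pair dies although one is alive. This has probability at most $N^2(1-N^{-2})^{N^5}\le N^2e^{-N^3}$. Summing over the units gives the claim.
\end{proof}

An attempt is aborted if $\M$ gets more than $n$ states, if $R_d$ is nonempty at the start of a phase, or if the number of phases exceeds the bound derived in the respective proof below. The bounds on the running time then hold also for incorrect parameters.

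\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The update unrolls every requested word and its context, with all exponents equal to $N!$. Assume that the exceptional event of Lemma~\ref{lem:phase} does not occur. By Lemma~\ref{lem:unroll}, every phase together with its update then increases $|\Omega|+\sum_{j\ge1}|\Lambda_j|$, or ends the round. So the attempt finds a confirmed hypothesis within $n((d+1)N^3+1)$ phases. The probability that the exceptional event occurs in one of them is less than $1/2$.

The requested words are written out and have length $n^{O(1)}\ell$. So each phase and update adds only $\poly(n,\ell)$ elements to $W$, $Y$ and the $R_j$. Every new word in $Y$ or in a context is obtained from earlier words and from factors of requested words by $O(d)$ concatenations and powers. The exponents have $O(N\log N)$ bits. We store all these words in one straight-line program, which grows by $\poly(n,\ell)$ assignments per update. Hence all tests and all checks for conflicts take polynomial time.
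\end{proof}

\section{Ordinary membership queries}\label{sec:ordinary}

If words are written out, every unrolling multiplies the length of a context by a polynomial factor, even with small exponents. We therefore shorten contexts before unrolling them. Deleting factors can get stuck on a long word, because its runs may need several periods to close a loop. We show that in this case the cycles of the word have doubled in size or increased in color, compared with those of an earlier word. This cannot happen often in succession. The phases stay as they are, and only the update changes.

A \emph{frame} of a closed word $P$ is a word $P^NyP^N$, where $y$ is a prefix of $P^N$ followed by a suffix of $P^N$. In every entry of every context we mark one factor that is a frame. The corresponding word $P$ is the \emph{pad} of the entry, and it carries a number, its \emph{generation}. The entry $t^{2N}$ in Step~2 of a phase has the pad $t$, of generation $0$.

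Consider a request at level $j\ge1$. Call a closed word $c$ \emph{positive} if $\val(c)\equiv j$ and $c^N$ passes at level $j-1$. Each requested word $w$, with context $(r_1,\dots,r_j)$, is treated as follows. Write $r_j=g_1\varphi g_2$, where $\varphi$ is the marked frame, with pad $P$.

\begin{enumerate}
\item[U1.] If $r_jw$ is not positive, replace the whole request by a request for $(r_jw)^N$ at level $j-1$, with the context $(r_1,\dots,r_{j-1})$.
\item[U2.] While $|g_1|\ge N$ or $|g_2|\ge N$, try all ways of deleting a nonempty factor from $g_1$ or $g_2$ and at the same time replacing $\varphi$ by any frame of $P$. Continue with the first result for which $g_1\varphi g_2w$ is a positive closed word. If there is none, leave the loop; we then say that we are \emph{stuck}.
\item[U3.] Let $c=g_1\varphi g_2w$ be the final word, and let $\gamma'\in R_{j-1}$ accept $c^N$. If we are stuck, then $c$ becomes a new pad, whose generation is that of $P$ plus one. If this generation exceeds $d+\log_2N$, replace the whole request by a request for $c^N$ at level $j-1$, with the context $\gamma'$.
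\end{enumerate}

Suppose that all words have been treated and the request was not replaced. For each $w$, the context $(\gamma',g_1\varphi g_2)$ accepts $w$, and we unroll it with all exponent vectors in $\{1,\dots,N\}^j$. In~\eqref{eq:new}, the first $j-1$ entries contain the entries of $\gamma'$ and inherit their marks. The last entry contains both $\varphi$ and the frame $c^{2N}$ of $c$. We mark $c^{2N}$ if we were stuck, and $\varphi$ otherwise. Finally, we empty all $R_i$ with $i>j$.

A request at level $0$ consists of one word $w$, starting in some $m$. We add $mw'$ to $Y$ for all prefixes $w'$ of $w$. This makes $w$ covered at level $0$.

\begin{lemma}\label{lem:pad}
If a request is replaced in U1 or U3, then the new word is not covered at level $j-1$.
\end{lemma}

\begin{proof}
In U1 we have $\val(r_jw)\equiv j$. So the new word fails the test at level $j-1$, and Lemma~\ref{lem:fit} applies.

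For U3, let $P_0,\dots,P_\nu=c$ be the sequence of pads that leads to $c$, where $P_i$ has generation $i$. The set $R_{j-1}$ has not changed since $P_1$ was created, because a change of $R_{j-1}$ empties all sets in which a $j$-th entry is stored. Assume that $c^N$ is covered at level $j-1$, with color bound $\kappa^*$. By~\eqref{eq:cycle}, the covering run contains a $c$-cycle $\Gamma$. Every state $q$ of $\Gamma$ has color at most $\kappa^*$, satisfies $(q,\kappa^*,q)\in\Lambda_{j-1}$, and is thus trusted.

For a cycle $\Delta$, let $\eta(\Delta)<d$ be the number of steps in a longest strictly increasing sequence of colors that ends in the color of $\Delta$. We claim:
\begin{center}
every $P_i$-cycle $\Delta$ whose states lie on $\Gamma$ has at least $2^{\,i-\eta(\Delta)}$ different states.
\end{center}
For $\Delta=\Gamma$ this gives $\nu\le d+\log_2N$, a contradiction.

The claim is trivial for $i=0$. For the induction step, write $P=P_i$ and $P_{i+1}=g_1P^NyP^Ng_2w$, and let $\Delta$ be a $P_{i+1}$-cycle whose states lie on $\Gamma$. Going around $\Delta$ twice, we see a run
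\[
q_0\xrightarrow{\ P^N\ }q_1\xrightarrow{\ g_2w\ }q\xrightarrow{\ g_1P^N\ }q_2 .
\]
By~\eqref{eq:cycle}, the states of the $P$-cycles $\Delta_1$ of $q_1$ and $\Delta_2$ of $q_2$ lie on $\Delta$. In particular $\eta(\Delta_1),\eta(\Delta_2)\le\eta(\Delta)$. If $\Delta_1$ has a smaller color than $\Delta$, then $\eta(\Delta_1)<\eta(\Delta)$, and the induction hypothesis for $\Delta_1$ gives the claim. If $\Delta_1$ and $\Delta_2$ have no common state, the claim follows by adding their sizes.

We show that the remaining case cannot occur. So assume that $\Delta_1$ has the same color as $\Delta$ and shares a state $o$ with $\Delta_2$. Among the states $q_1\cdot P^k$, choose $q_0'$ with $q_0'\cdot P^N=q_1$. Some prefix of $P^N$ leads from $q_2$ to $o$ along $\Delta_2$, and some suffix of $P^N$ leads from $o$ to $q_0'$ along $\Delta_1$. With their concatenation $y'$ we obtain the loop
\[
q\xrightarrow{\ g_1P^N\ }q_2\xrightarrow{\ y'\ }q_0'\xrightarrow{\ P^N\ }q_1\xrightarrow{\ g_2w\ }q .
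\]
We were stuck at $P_{i+1}$, so $g_1$ or $g_2$ has length at least $N$. The loop repeats a state while reading this word. Delete the factor between the two visits, and let $c'$ be the label of the resulting loop.

This loop stays on $\Delta$ and contains $\Delta_1$, so it has the same color $\kappa$ as $\Delta$. The word $c'$ was tried in U2 when $P_{i+1}$ was created. By~\eqref{eq:trust}, $\val(c')=\chi(\kappa)=\val(P_{i+1})\equiv j$. Moreover, $(q,\kappa^*,q)$ fits $(c')^N$, so this word passed at level $j-1$ by Lemma~\ref{lem:fit}. Thus $c'$ was positive, and we were not stuck.
\end{proof}

\begin{lemma}\label{lem:length}
All words used in a round have length at most $N^{O(d^2(d+\log N))}\,\ell$.
\end{lemma}

\begin{proof}
Let $X_{d+1}=n^{O(1)}\ell$ bound the lengths of the words tested in phases. For $1\le j\le d$, let $X_j$ be the maximum of $X_{j+1}$ and the lengths of all $j$-th entries, all evaluated words $\gamma_j[w]$, and all closed words tried in U1 and U2 at level $j$. We show that
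\[
X_j\le N^{O(d(d+\log N))}X_{j+1}.
\]
This suffices, since the words in $Y$ have length $O(NX_1)$.

Put $B=NX_{j+1}$. This bounds the words tested or requested at level $j$, and the words $(\gamma_{j+1}[w])^N$. It also bounds the words $b'$ and $ha'$ in unrollings at levels above $j$. Let $\pi_i$ be the maximum of $B$ and the lengths of all pads of generation at most $i$ that are created for $j$-th entries. Then $\pi_0=B$.

Consider a $j$-th entry that is created by an unrolling at level $j$ and has a pad of generation $i$. The word $c$ from U3 is either this pad, or has length at most $2N+4N\pi_i+B$. By~\eqref{eq:new}, the entry has length $O(N^3\pi_i)$. The entries $t^{2N}$ satisfy this bound, too.

An unrolling at a level $k>j$ takes the $j$-th entry $r$ of a context in $R_{k-1}$ and produces $j$-th entries of contexts in $R_k$. These have the same pad and length at most $N(|r|+B)+2B$. Since the level increases, this happens at most $d$ times in the history of an entry. Hence every $j$-th entry with a pad of generation $i$ has length at most $N^{O(d)}\pi_i$.

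The words tried in U1 and U2 for such an entry $r_j$ have length at most $|r_j|+2N\pi_i+B$. So $\pi_{i+1}\le N^{O(d)}\pi_i$. By U3, no generation exceeds $d+\log_2N+1$, and the bound on $X_j$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Consider the vector
\[
(|\Omega|,|\Lambda_0|,\dots,|\Lambda_{d-1}|).
\]
An update finally serves a request at some level $j$. It does not shrink $\Omega$ or any $\Lambda_i$ with $i\le j$. Afterwards, all words of this request are covered at level $j$, by Lemma~\ref{lem:unroll} or by the rule for level $0$.

Assume that the exceptional event of Lemma~\ref{lem:phase} does not occur. By Lemmas~\ref{lem:phase} and~\ref{lem:pad}, either $\Omega$ has grown or one of these words was not covered before. So the vector increases lexicographically. The attempt therefore finds a confirmed hypothesis within $n(N^3+1)^{d+1}$ phases. The probability of the exceptional event in one of them is at most
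\[
N(N^3+1)^{N+1}\cdot2N^5e^{-N^3}<1/2.
\]
By Lemma~\ref{lem:length}, each phase and update adds at most $N^{O(d^2(d+\log N))}\ell^2$ elements to $W$, $Y$ and the $R_j$. The running time is polynomial in $|\Sigma|$, the number of phases, the sizes of these sets, and the lengths of the words.
\end{proof}

\section{Deterministic hypotheses and the size of the don't care set}\label{sec:model}

In this section we examine two features of Theorem~\ref{thm:main}: the form of the hypotheses, and the dependence on $D$. The first can be changed, using automata that are exact on all words with short periods. Approximations of this kind are studied in \cite{DFT19}.

\begin{proposition}\label{prop:dpa}
The time bounds of Theorem~\ref{thm:main} also hold if all hypotheses have to be DPAs.
\end{proposition}

\begin{proof}
Let $\Hy$ be a chain with $s$ states in total, and let $\lambda\ge1$. We first construct a DBA of size $\poly(s,\lambda,|\Sigma|)$ that agrees with $\Hy$ on all $uv^\omega$ with $|v|\le\lambda$. On such a word, the sequence of transitions of $\M$ has an eventual period $k_0\le s\lambda$. Fix a prime $\rho$ with $s\lambda<\rho\le2s\lambda$.

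The DBA simulates $\M$ and stores a candidate period $k\le s\lambda$. At each position divisible by $\rho$, it stores the current transition and compares it with the one $k$ steps later. If they differ, it moves cyclically to the next candidate. The multiples of $\rho$ meet all residues modulo $k_0$, so the candidate stabilizes at an eventual period.

In parallel the DBA performs sweeps, starting afresh whenever $k$ changes. A sweep spends $sk$ letters on each state of each component. It checks whether that state lies over the current state of $\M$ and has a run on these letters, and it records the largest level for which this holds. At the end of a sweep, the DBA visits an accepting state iff this level is odd. Eventually all these blocks of $sk$ letters equal $t^s$ for one closed word $t$, and a run on $t^s$ extends to a run on $t^\omega$. So almost all sweeps compute the level of the input.

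There is also a DPA with at most $3^{s^2}$ states that is equivalent to $\Hy$. For each level $j$ that occurs, the words of level at least $j$ are accepted by a DCA with at most $3^s$ states \cite{MH84}. These languages are nested. So the product of the DCAs carries a suitable parity condition, determined by the least level whose DCA is in a rejecting state.

To simulate an equivalence query for $\Hy$, start with $\lambda=1$ and submit the DBA. If it is confirmed, we are done. If the counterexample also refutes $\Hy$, we pass it on. Otherwise its period is longer than $\lambda$, and we double $\lambda$ and repeat. Once $\lambda\ge3^{s^2}$, we submit the equivalent DPA. This takes $O(s^2)$ queries. Since $\lambda\le2\ell$ throughout, it takes time $\poly(s,\ell,|\Sigma|)$.
\end{proof}

The DPAs in this simulation are bounded in terms of both $n$ and $\ell$, and the simulation can force the oracle to return long counterexamples. It therefore does not yield a DPA whose size is polynomial in $n$ alone.

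We now turn to the dependence on $D$. Kearns and Valiant \cite{KV94} show that if DFAs can be learned in polynomial time from random examples, under all distributions and with any efficiently evaluable hypotheses, then RSA can be inverted in probabilistic polynomial time. As in \cite{AK95}, we apply their result by making membership queries useless. With don't cares, random tags can replace the signatures used there.

\begin{proposition}\label{prop:lower}
Assume that RSA cannot be inverted in probabilistic polynomial time. Then DBA cannot be learned under all regular don't care sets with trivial right-congruence in expected time polynomial in $\ell$ and the size of the DBA. This holds also with compressed membership queries, and for all hypotheses that can be evaluated on ultimately periodic words in polynomial time.
\end{proposition}

\begin{proof}
Given such a learner, we learn a DFA $\mathcal{B}$ with $s$ states from random labeled examples in $\{0,1\}^m$, with error at most $\varepsilon$. For a tag length $k$, let $U$ consist of the words over $\{0,1,\#\}$ with infinitely many factors $\#\tau x\#$, where $\tau\in\{0,1\}^k$ and $x\in L(\mathcal{B})$. It is accepted by a DBA with $O(s+k)$ states. Let $T=\poly(s,m,k)$ be ten times the bound on the learner's expected time for $\ell=k+m+1$.

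Draw $T$ batches of $b=\lceil\varepsilon^{-1}\ln(10T)\rceil$ examples. Turn each example $x$ into the word $(\#\tau x)^\omega$, with an independent uniform tag $\tau$. Let $D$ be the set of words that have none of these words as a suffix. It is regular and has trivial right-congruence.

Run the learner for $T$ steps. At its $i$-th equivalence query, return a misclassified word from the $i$-th batch. If there is none, output the hypothesis. Answer a membership query by the known label if the word has a suffix from a batch already used, and by ``don't care'' otherwise. This can be checked with one small DCA per example, also for compressed queries.

The queries are independent of the unused batches. So the answers are correct for $U$ and $D$, except with probability $T^2b\,2^{-k}$. This is at most $1/10$ for a suitable $k=\poly(s,m,1/\varepsilon)$. With correct answers, the learner exceeds $T$ steps with probability at most $1/10$. A hypothesis with error above $\varepsilon$ on tagged examples is output with probability at most $T(1-\varepsilon)^b\le1/10$.

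So with probability at least $7/10$ we obtain a hypothesis that predicts the label of $x$ with error at most $\varepsilon$, when evaluated on $(\#\tau x)^\omega$ for a random $\tau$. The confidence can be amplified by repetition, which contradicts \cite{KV94}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have extended active learning under don't care words from weak automata to all deterministic parity automata, and from don't care sets with trivial right-congruence to all regular ones. The expected running time is polynomial with compressed membership queries. With ordinary queries it is quasi-polynomial for polylogarithmically many priorities.

It remains open whether ordinary queries allow polynomial time. For a fixed number of priorities, the only superpolynomial quantity in our algorithm is the length of the pads, so a better way of shortening contexts would settle the question. We also do not know whether the random extension of anchors can be avoided, or whether one can learn DPAs whose size is polynomial in that of a minimal one.

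\end{document}
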